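\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\e{\mathrm{e}}

\begin{document}
\tolerance=5000

\title{Classification of Covariant Generalized Holographic Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modified gravity and perfect fluids can be rewritten as holographic dark energy
with a generalized infrared cutoff. We solve the inverse problem for the flat
expanding FRW universe. The cutoff may depend on the particle and future
horizons, the scale factor, the age and lifetime of the universe, and the
Hubble rate with its derivatives. We find the necessary and sufficient condition
for it to follow, for arbitrary minimally coupled matter, from a local covariant
action with finitely many fields and derivatives. Apart from one exceptional
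term, the horizons may enter only through their sum, and the dependence on the
Hubble rate must satisfy a self-adjointness condition. The action is given
explicitly whenever it exists. The event horizon, agegraphic, Ricci and
Granda-Oliveros cutoffs have no such action. We also find all covariant
interactions of a horizon cutoff with one further dark component, and show that
every cutoff has an action if a continuum of fields is allowed.
\end{abstract}

\maketitle

\section{Introduction \label{Sec1}}

The vacuum energy of a quantum field theory depends on the size of the region
to which the theory is applied. Suppose that the energy in a region of size $L$
cannot exceed the mass of a black hole of the same size \cite{Cohen}. If this
bound is saturated, one obtains the holographic dark energy density
\cite{Hsu,Li} (for reviews, see \cite{WWL,SLLT}),
\be
\label{rho}
\rho=\frac{3c^2}{\kappa^2L^2}\, ,
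\ee
where $\kappa^2=8\pi G$, $c$ is a number and $L$ is the infrared cutoff.
The argument does not say what $L$ is. The proposals include the future event
horizon \cite{Li}, the age and the conformal age of the universe
\cite{Cai,WeiCai}, the curvature radius \cite{Ricci}, and other combinations of
the Hubble rate and its derivatives \cite{GO,ChenJing,Granda}. All of them are
covered by the generalized cutoff of Nojiri and Odintsov \cite{NO06,NO17} (see
also \cite{ENOW}), once the scale factor and the age are admitted among its
arguments.

It is natural to ask which cutoffs follow from a generally covariant action.
In Ref.~\cite{NO17} such cutoffs were called covariant, and $F(R)$ gravity and
perfect fluids were shown to provide examples. The correspondence was later
developed further and extended to other modified gravities and to entropic
cosmology \cite{Paul,NOOP,NOP}. These results lead from a theory to a cutoff.

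Much less is known in the opposite direction. Ref.~\cite{NO17} states, without
proof, that the horizon cutoffs have no covariant action. On the other hand,
Li and Miao \cite{LiMiao} found a minisuperspace action for the event horizon by
introducing auxiliary fields, and Lin \cite{Lin} made it generally covariant.
Their FRW equation differs from that of Ref.~\cite{Li} by a dark radiation
which is continuously sourced. This leaves open whether a better choice of
fields could remove the extra term. There are also many reconstructions of an
action from a holographic or holographically motivated expansion history (for
recent ones, see \cite{JM,VCDM}). They reproduce the chosen history for a chosen
matter content, rather than the law (\ref{rho}) itself.

In this paper we determine all covariant cutoffs, allowing any finite number of
extra fields and derivatives. We prove that a cutoff is covariant if and only if
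\be
\label{main}
\rho=\rho_0\left(a,L_p+L_f,t_s,H,\dot H,\ddot H,\cdots\right)
+\beta\,\frac{L_p-t}{a^4}\, ,
\ee
where $\rho_0$ satisfies the explicit identities (\ref{Helm}) below.
Here $L_p$ and $L_f$ are the particle and future horizons, $t$ and $t_s$ are the
age and the lifetime of the universe, and $\beta$ depends only on the constants
$(L_p+L_f)/a$ and $t_s$.

The method has two classical sources. One is the Helmholtz condition of the
inverse variational problem, with the associated homotopy formula \cite{Olver}.
The other is the self-adjointness of Hamiltonian input-output systems
\cite{CI,CvdS}. We need a version which allows unknown, possibly constrained or
degenerate, extra fields, and in which the holographic model may describe only
some of the solutions. We obtain it from a rank argument.

The next section defines the class of cutoffs and of actions.
Section~\ref{Sec3} derives a reciprocity relation obeyed by every covariant dark
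sector. In Section~\ref{Sec4} we solve this relation and construct the action.
Section~\ref{Sec5} contains the applications to modified gravity, fluids and the
standard cutoffs. Section~\ref{Sec6} examines three ways of relaxing the problem
for the horizon cutoffs.

\section{Generalized Holographic Dark Energy and Covariance \label{Sec2}}

We work with a spatially flat FRW universe with $H=\dot a/a>0$. It is convenient
to use the number of e-folds as time,
\be
\label{metric}
ds^2=-n(x)^2dx^2+\e^{2x}\sum_{i=1}^3\left(d\xi^i\right)^2\, ,\qquad
x=\ln a\, ,\qquad n=\frac1H\, .
\ee
A prime will denote $d/dx$. By a \emph{history} we mean a smooth positive
function $n(x)$ on an interval $(x_-,x_+)$. The age, the conformal age and the
horizons are
\be
\label{integrals}
t=\int_{x_-}^x n(y)\,dy\, ,\qquad \eta=\int_{x_-}^x\e^{-y}n(y)\,dy\, ,\qquad
L_p=a\eta\, ,\qquad L_f=a\left(\eta_s-\eta\right)\, ,
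\ee
where $t_s$ and $\eta_s$ are the values of $t$ and $\eta$ at $x_+$.
We consider cutoffs with finitely many arguments of the form
\be
\label{cutoff}
L=L\left(a,t,t_s,L_p,\dot L_p,\cdots,L_f,\dot L_f,\cdots,H,\dot H,\cdots\right)\, .
\ee
The derivatives of the horizons can be eliminated by $\dot L_p=HL_p+1$ and
$\dot L_f=HL_f-1$, and we always suppose that this has been done. The cutoff is
then specified by the dark energy in a unit comoving volume,
\be
\label{E}
E\equiv a^3\rho=E\left(x,\eta,t,\eta_s,t_s,n,n',\cdots,n^{(k)}\right)\, .
\ee
Only $E$ enters below, so the results also apply when $L^{-2}$ in (\ref{rho}) is
replaced by another function of $L$, as in the Tsallis and Barrow models
\cite{Tsallis,Barrow}.

The arguments of $E$ range over the domain
\be
\label{domain}
0<t<L_p\, ,\qquad 0<L_f<t_s-t\, ,\qquad n>0\, ,
\ee
with $x$ and the derivatives of $n$ unrestricted. Indeed, $L_p/t$ and
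$L_f/(t_s-t)$ are the averages of $\e^{x-y}$, with weight $n(y)$, over the past
and the future. They take all values in $(1,\infty)$ and $(0,1)$, respectively.
The derivatives of $n$ at $x$ can be prescribed within an arbitrarily small
neighborhood of $x$. Thus every point of (\ref{domain}) lies on some history.
We assume that $E$ is smooth on this domain.\footnote{If one of $t$, $t_s$,
$L_p$, $L_f$ does not occur in the cutoff, we also admit histories on which it
diverges, and replace it by any finite solution of its evolution equation.
Universes with $t_s=\infty$ are included in this way.}

In the presence of matter, the holographic model is given by
\be
\label{FRW}
\frac{3}{\kappa^2}H^2=\rho+\rho_\mathrm{matter}\, ,\qquad
\dot\rho+3H(\rho+p)=0\, ,
\ee
where the second equation defines the pressure $p$. We compare it with the
theories
\be
\label{S}
S=\frac{1}{2\kappa^2}\int d^4\xi\sqrt{-g}\,R+S_D[g,\psi]+S_\mathrm{matter}\, .
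\ee
The matter couples only to the metric. The dark action $S_D$ is the integral of
a smooth, generally covariant Lagrangian density. It depends on the metric, on
$N<\infty$ bosonic field components $\psi^A$, and on their derivatives up to an
order $m<\infty$. Higher-curvature terms, non-minimal couplings of $\psi$ to
curvature, independent connections, Lagrange multipliers and ghosts are all
allowed. We call a configuration homogeneous if
\be
\label{hom}
\psi^A=q^A(x)+b^A_i\xi^i\, ,
\ee
where the constants $b^A_i$ vanish unless $\psi^A$ enters $S_D$ only through its
derivatives. The second term is needed for fluids and solids.

We can now make the notion of Ref.~\cite{NO17} precise.
\emph{A cutoff is covariant if there is an action $S_D$ such that, on every
compact time interval of every history, the equations for $\psi$ have a
homogeneous solution for which the energy-momentum tensor of $S_D$ is that of a
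comoving perfect fluid with the holographic $\rho$ and $p$.}
When the history depends smoothly on finitely many small parameters, we require
that the solution can be chosen smoothly as well. The theory may have other
solutions, and no boundary conditions are imposed on $\psi$.

To ask this for all histories is to ask that one and the same $S_D$ reproduce
(\ref{FRW}) for every matter content. In fact, any history solves (\ref{FRW}) if
the matter is the fluid whose density, as a function of the scale factor, is
$3H^2/\kappa^2-\rho$. The correspondence with $F(R)$ gravity in Ref.~\cite{NO17}
holds in exactly this sense.

\section{Reciprocity of Covariant Dark Energy \label{Sec3}}

Let us fix a history and an interval $I=[x_0,x_1]$. Let $V$ be the space of
smooth functions $f$, supported in the interior of $I$, which satisfy
\be
\label{V}
\int_I f\,dx=\int_I\e^{-x}f\,dx=0\, .
\ee
A variation $\delta n=f\in V$ preserves $t_s$ and $\eta_s$, and changes none of
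the quantities (\ref{integrals}) outside $I$. Inside $I$ it gives
\be
\label{response}
\delta_fE(x)=Df(x)+\int_{x_0}^xK(x,y)f(y)\,dy\, ,
\ee
where
\be
\label{DK}
D=\sum_{j=0}^k\frac{\partial E}{\partial n^{(j)}}\frac{d^j}{dx^j}\, ,\qquad
K(x,y)=E_\eta(x)\,\e^{-y}+E_t(x)\, .
\ee
Here $E_\eta$ and $E_t$ are partial derivatives of (\ref{E}), evaluated on the
history. We shall study the antisymmetric part of this response,
\be
\label{B}
B(f,g)=\int_I\left(g\,\delta_fE-f\,\delta_gE\right)dx\, .
\ee

Suppose that the cutoff is covariant. Take $f_1,\cdots,f_J\in V$, the histories
$n+\sum_js_jf_j$, and a corresponding smooth family of solutions (\ref{hom}).
Let $\mathcal L$ be the Lagrangian density of $S_D$ on homogeneous fields. Its
arguments do not depend on $\xi^i$, so spatial divergences drop out, and its
Euler-Lagrange derivatives are those of the four-dimensional action. The
derivatives with respect to $q^A$ vanish. The derivative with respect to $n$ is
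$-E$, because
\be
\label{dS}
\frac12\sqrt{-g}\,T^{xx}\delta g_{xx}
=\frac12\,na^3\,\frac{\rho}{n^2}\,(-2n\,\delta n)=-E\,\delta n\, .
\ee
For $W(s)=\int_I\mathcal L\,dx$, integration by parts therefore gives
\be
\label{dW}
\frac{\partial W}{\partial s_j}=-\int_IEf_j\,dx
+\sum_{\alpha=1}^r\Pi_\alpha(s)\frac{\partial X_\alpha(s)}{\partial s_j}\, ,
\qquad r=(2m+3)N\, .
\ee
The $X_\alpha$ are the constants $b^A_i$ and the values at $x_0$ and $x_1$ of
$q^A$ and its first $m-1$ derivatives. The $\Pi_\alpha$ are the integrals
$\int_I(\partial\mathcal L/\partial b^A_i)\,dx$ and the coefficients of the
boundary terms. There are no boundary terms from $n$, since the $f_j$ vanish
near the ends of $I$. The second derivatives of $W$ are symmetric, so at $s=0$
\be
\label{rank}
B(f_i,f_j)=\sum_{\alpha=1}^r\left(
\frac{\partial\Pi_\alpha}{\partial s_i}\frac{\partial X_\alpha}{\partial s_j}
-\frac{\partial\Pi_\alpha}{\partial s_j}\frac{\partial X_\alpha}{\partial s_i}
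\right)\, .
\ee
This is the usual identity for the symplectic current \cite{LeeWald}, with the
metric as an external field. Its importance here is that \emph{the matrix
$B(f_i,f_j)$ has rank at most $2r$, however large $J$ is.}

Let us find what this bound implies. We use only that $D$ is a differential
operator with smooth coefficients and that $K$ is smooth on $I\times I$.
Equations (\ref{response}) and (\ref{B}) define $B$ on all smooth functions
supported in the interior of $I$. Since $V$ has codimension two in this space,
every matrix of values of $B$ has rank at most $2r+4$. The same is true after
$B$ is extended bilinearly to complex functions. Exchanging the order of
integration, we get $B(f,g)=\int_Ig\,\mathcal Af\,dx$ with
\be
\label{A}
\mathcal Af=\left(D-D^\dagger\right)f+\int_{x_0}^x\Sigma(x,y)f(y)\,dy
-\int_IK(y,x)f(y)\,dy\, ,\qquad
\Sigma(x,y)\equiv K(x,y)+K(y,x)\, ,
\ee
where $D^\dagger$ is the formal adjoint of $D$. Define functions $e_j(x)$ by
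\be
D-D^\dagger=\sum_{j=0}^ke_j\frac{d^j}{dx^j}\, ,\qquad
e_{-j-1}(x)=(-1)^j\left.\partial_y^j\Sigma(x,y)\right|_{y=x}\quad(j\geq0)\, .
\ee
Assume that they do not all vanish identically, and let $l$ be the largest
index with $e_l\not\equiv0$. We apply $\mathcal A$ to $\varphi\,\e^{i\omega x}$,
where $\varphi$ is smooth and supported in the interior of $I$. The last term in
(\ref{A}) decreases faster than any power of $\omega$. Repeated integration by
parts gives the asymptotic expansion of the second term,
\be
\int_{x_0}^x\Sigma(x,y)\varphi(y)\e^{i\omega y}dy\sim\e^{i\omega x}
\sum_{j\geq0}\frac{(-1)^j}{(i\omega)^{j+1}}
\left.\partial_y^j\left[\Sigma(x,y)\varphi(y)\right]\right|_{y=x}\, .
\ee
By the choice of $l$ we then have, uniformly on $I$,
\be
\mathcal A\left(\varphi\,\e^{i\omega x}\right)
=\e^{i\omega x}\left[(i\omega)^le_l\,\varphi+O\left(\omega^{l-1}\right)\right]\, .
\ee
Choose nonzero real functions $\varphi_1,\cdots,\varphi_M$ with disjoint supports
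in an interval on which $e_l\neq0$. Then
\be
\lim_{\omega\to\infty}(i\omega)^{-l}
B\left(\varphi_\mu\e^{i\omega x},\varphi_\nu\e^{-i\omega x}\right)
=\delta_{\mu\nu}\int_Ie_l\,\varphi_\mu^2\,dx\, .
\ee
The limit is an invertible $M\times M$ matrix, which contradicts the rank bound
when $M>2r+4$.

Hence all $e_j$ vanish, and \emph{every covariant dark sector with a response of
the form (\ref{response}) obeys the reciprocity relations}
\be
\label{recip}
D=D^\dagger\, ,\qquad
\left.\partial_y^j\Sigma(x,y)\right|_{y=x}=0\quad(j=0,1,2,\cdots)\, .
\ee

The derivation uses only histories arbitrarily close to the given one. Thus, if
(\ref{recip}) fails at one instant of a universe with dust and radiation, no
action reproduces the model even for the equations of state of matter close to
that one. The relations (\ref{recip}) also hold for a nonlocal action which is
twice continuously differentiable on histories and satisfies
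$\delta S_D=-\int E\,\delta n\,dx$ per unit comoving volume, since (\ref{dW})
then holds with $r=0$.

\section{Covariant Description of Holographic Cutoffs \label{Sec4}}

Let us solve (\ref{recip}) for the kernel (\ref{DK}). The relation with $j=0$ is
\be
\label{c1}
E_t=-\e^{-x}E_\eta\, .
\ee
With its help we find
\be
\Sigma(x,y)=\left[E_\eta(x)-E_\eta(y)\right]\left(\e^{-y}-\e^{-x}\right)\, ,
\qquad
\left.\partial_y^2\Sigma\right|_{y=x}=2\e^{-x}\frac{dE_\eta}{dx}\, .
\ee
So the function $\beta\equiv E_\eta$ is constant along every history, that is,
\be
\label{c2}
\frac{\partial\beta}{\partial x}
+n\left(\e^{-x}\frac{\partial\beta}{\partial\eta}
+\frac{\partial\beta}{\partial t}\right)
+\sum_{j=0}^kn^{(j+1)}\frac{\partial\beta}{\partial n^{(j)}}=0\, .
\ee
This is an identity in all the variables. The coefficient of $n^{(k+1)}$ shows
that $\beta$ does not depend on $n^{(k)}$. Repeating the argument, we see that it
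depends on none of $n^{(k-1)},\cdots,n$. What remains of (\ref{c2}) is linear in
$n$, and so $\partial_x\beta=0$ and
$\e^{-x}\partial_\eta\beta+\partial_t\beta=0$. Differentiating the last equation
with respect to $x$ gives $\partial_\eta\beta=\partial_t\beta=0$.

For any fixed $x$ and positive $\eta_s$, $t_s$, the values of $(\eta,t)$ allowed
by (\ref{domain}) form a nonempty convex open set. The allowed values of
$(x,\eta,t)$ therefore form a connected set, and $\beta=\beta(\eta_s,t_s)$.
Integrating $E_\eta=\beta$ together with (\ref{c1}), we obtain
\be
\label{form}
E=E_0\left(x,\eta_s,t_s,n,\cdots,n^{(k)}\right)
+\beta(\eta_s,t_s)\left(\eta-\e^{-x}t\right)\, ,
\ee
which is (\ref{main}) with $E_0=a^3\rho_0$. The remaining condition
$D=D^\dagger$ reads
\be
\label{Helm}
\frac{\partial E_0}{\partial n^{(j)}}
=\sum_{i=j}^k(-1)^i\binom{i}{j}\frac{d^{i-j}}{dx^{i-j}}
\frac{\partial E_0}{\partial n^{(i)}}\, ,\qquad j=0,\cdots,k\, .
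\ee
These are the Helmholtz conditions for $E_0$, with $1/H$ as the dependent
variable and $\ln a$ as the independent one.

We now show that (\ref{form}) and (\ref{Helm}) are sufficient. Fix a constant
$n_*>0$, put $n_\sigma=n_*+\sigma(n-n_*)$, and use the homotopy formula
\cite{Olver},
\be
\label{U}
\mathcal U\left(x,\eta_s,t_s,n,\cdots,n^{(k)}\right)
=(n-n_*)\int_0^1E_0[n_\sigma]\,d\sigma\, ,
\ee
in which $x$, $\eta_s$ and $t_s$ are held fixed. Let $D_\sigma$ be the operator
$D$ evaluated on $n_\sigma$. It is self-adjoint by (\ref{Helm}). For a compactly
supported $\delta n=f$, at fixed $\eta_s$ and $t_s$, we therefore have
\begin{align}
\label{dU}
\delta\int\mathcal U\,dx
&=\int dx\int_0^1d\sigma\left\{fE_0[n_\sigma]+\sigma(n-n_*)D_\sigma f\right\}
\nonumber\\
&=\int dx\,f\int_0^1d\sigma\,\frac{d}{d\sigma}\left\{\sigma E_0[n_\sigma]\right\}
=\int fE_0[n]\,dx\, .
\end{align}

To make this covariant, we introduce the three comoving scalars $\phi^i$ of the
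field theory of fluids \cite{DGNR}. Let $u^\mu$ be the future-directed unit
vector with $u^\mu\partial_\mu\phi^i=0$, and define
\be
\label{hat}
\hat a=\left[\det\left(g^{\mu\nu}\partial_\mu\phi^i\partial_\nu\phi^j\right)
\right]^{-1/6}\, ,\qquad \hat H=u^\mu\partial_\mu\ln\hat a\, .
\ee
In covariant actions a dot will mean $u^\mu\partial_\mu$. We add four scalars
$\chi$, $T$, $\tau_1$, $\tau_2$, and denote by a hat on $\mathcal U$, $\beta$ or
$E$ the substitution
\be
x\to\ln\hat a\, ,\qquad
n^{(j)}\to\left(\hat H^{-1}u^\mu\partial_\mu\right)^j\hat H^{-1}\, ,\qquad
(\eta,t,\eta_s,t_s)\to(\chi,T,\tau_1,\tau_2)\, .
\ee
The action is
\begin{align}
\label{SD}
S_D&=\int d^4\xi\,\frac{\sqrt{-g}}{\hat a^3}
\left(-\hat H\,\hat{\mathcal U}+\hat\beta\,T\dot\chi+\mathcal C\right)\, ,\\
\label{C}
\mathcal C&=\mu_1\left(\dot\chi-\frac1{\hat a}\right)+\mu_2\left(\dot T-1\right)
+\mu_3\dot\tau_1+\mu_4\dot\tau_2\, .
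\end{align}
The multiplier $\mu_1$ is used as in Ref.~\cite{LiMiao}. The multipliers $\mu_3$
and $\mu_4$ turn $\eta_s$ and $t_s$ into integration constants, as is done for
the cosmological constant in Ref.~\cite{HT}.

For the metric (\ref{metric}) and $\phi^i=\xi^i$, we have $\hat a=a$ and
$\hat H=H$. If the other fields depend only on $x$, the Lagrangian density is
\be
\mathcal L=-\mathcal U+\beta T\chi'+\mu_1\left(\chi'-n\e^{-x}\right)
+\mu_2\left(T'-n\right)+\mu_3\tau_1'+\mu_4\tau_2'\, ,
\ee
with $\tau_1$, $\tau_2$ in place of $\eta_s$, $t_s$ in $\mathcal U$ and $\beta$.
The constraints are solved by $(\chi,T,\tau_1,\tau_2)=(\eta,t,\eta_s,t_s)$.
The equations for $\chi$ and $T$ are $(\mu_1+\beta T)'=0$ and
$\mu_2'=\beta\chi'$, and we take
\be
\mu_1=-\beta t\, ,\qquad\mu_2=\beta\eta\, .
\ee
The equations for $\tau_1$ and $\tau_2$ give $\mu_3$ and $\mu_4$ by quadrature.
This solution is smooth in any parameters of the history.

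It remains to check the equations for $\phi^i$ and the energy-momentum tensor.
The Euler-Lagrange derivatives with respect to $\phi^i$ do not depend on
$\xi^i$. They form a vector under simultaneous rotations of $\xi^i$ and
$\phi^i$, which leave the configuration unchanged, and so they vanish. The same
symmetry gives $T^{\mu\nu}$ the perfect fluid form. By (\ref{dS}) and
(\ref{dU}), its energy density $\rho_D$ satisfies
\be
a^3\rho_D=E_0+\mu_1\e^{-x}+\mu_2=E\, .
\ee
Since all the equations for the dark fields hold, covariance implies
$\nabla_\mu T^{\mu\nu}=0$. As $H\neq0$, the pressure is then the one in
(\ref{FRW}).

We have thus proved the main result.
\emph{A cutoff (\ref{cutoff}) is covariant if and only if its density has the
form (\ref{main}) and $E_0=a^3\rho_0$ satisfies (\ref{Helm}). In that case it is
realized by the action (\ref{SD}).}

Two special cases deserve mention. If the cutoff does not contain the age $t$,
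as in the classes of Refs.~\cite{NO17,NOP}, then $\beta=0$ and the horizons
enter only through $L_p+L_f$. The fields $\chi$, $T$, $\mu_1$, $\mu_2$ can then be
omitted. If instead the cutoff does not contain $a$, then
$\partial\rho/\partial t=-\beta/a^4$ is independent of $a$ at fixed horizons.
The exceptional term is then $(L_p-t)/(L_p+L_f)^4$ times a function of $t_s$.

The construction also explains why reconstructions for a fixed matter content
meet no such obstruction. Any smooth family of densities
$\varrho(a,\tau_1,\cdots,\tau_J)$ with finitely many parameters is produced by
\be
\label{family}
S_D=\int d^4\xi\sqrt{-g}\left[-\varrho(\hat a,\tau_1,\cdots,\tau_J)
+\hat a^{-3}\sum_{j=1}^J\mu_j\dot\tau_j\right]\, .
\ee
A restriction appears only when the holographic law is required to survive a
change of the matter.

\section{Holographic Description of Modified Gravity and Perfect Fluid
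\label{Sec5}}

Let us first consider cutoffs made of $H$ and its derivatives. The condition
(\ref{Helm}) with $j=k$ says that \emph{the highest derivative of $H$ in a
covariant cutoff is of even order}. Every density $\rho(H)$ is covariant, but no
density $\rho(H,\dot H)$ with $\partial\rho/\partial\dot H\not\equiv0$ is.
This excludes the Ricci cutoff \cite{Ricci}, although $L^{-2}\propto R$ is itself
a scalar, and the Granda-Oliveros cutoff $L^{-2}=\alpha_0H^2+\alpha_1\dot H$ with
$\alpha_1\neq0$ \cite{GO}.

For $\rho(H,\dot H,\ddot H)$, the conditions (\ref{Helm}) reduce to
\be
\label{k2}
\frac{\partial E}{\partial n'}=\frac{d}{dx}\frac{\partial E}{\partial n''}\, .
\ee
Using $\dot H=-n'/n^3$ and $\ddot H=-n''/n^4+3n'^2/n^5$, we may write this as
\be
\label{k2t}
\frac{\partial\rho}{\partial\dot H}
=\frac{H^2}{a^3}\frac{d}{dt}\left(\frac{a^3}{H^2}
\frac{\partial\rho}{\partial\ddot H}\right)\, .
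\ee
As a check, take $F(R)=R+h(R)$ gravity, for which $R=6\dot H+12H^2$ and
\cite{NO17}
\be
\kappa^2\rho=-\frac h2+3\left(H^2+\dot H\right)h_R-3H\dot R\,h_{RR}\, .
\ee
Both sides of (\ref{k2t}) are equal to
$18\kappa^{-2}[(\dot H-3H^2)h_{RR}-H\dot R\,h_{RRR}]$. In Ref.~\cite{NO17} this
density is written in terms of one horizon and its derivatives. The horizon
cancels when the derivatives are eliminated, in agreement with (\ref{main}).

We can also find the general solution of (\ref{k2}). Its left-hand side does not
contain $n'''$, so $\rho$ is linear in $n''$, with some coefficient
$\zeta(n,n')$. Choose $v_1(n,n')$ with
$\partial^2v_1/\partial n'^2=-\zeta$, and subtract from $E$ the Euler-Lagrange
derivative of $a^3v_1$. The remainder still satisfies (\ref{k2}) and does not
contain $n''$, so it does not contain $n'$ either. It can be written as
$a^3dv_2(n)/dn$. The Lagrangian density may therefore be taken as
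$-\sqrt{-g}\,H(v_1+v_2)$, which is $\sqrt{-g}$ times a function of $H$ and
$\dot H$. As in Ref.~\cite{Gao}, these can be expressed through $R$ and the
Gauss-Bonnet invariant $\mathcal G=24H^2(H^2+\dot H)$,
\be
\label{RG}
\dot H=\mp\frac16\sqrt{R^2-6\mathcal G}\, ,\qquad
H^2=\frac1{12}\left(R\pm\sqrt{R^2-6\mathcal G}\right)\, .
\ee
Hence the holographic correspondence has a converse. \emph{In each of the phases
$\dot H<0$ and $\dot H>0$, every covariant cutoff $L(H,\dot H,\ddot H)$ is the
cutoff of an $F(R,\mathcal G)$ gravity}, whatever fields were first used to
realize it.

As an example, let
\be
\label{ex}
\frac{c^2}{L^2}=\alpha_0H^2+\alpha_1\dot H+\alpha_2\frac{\ddot H}{H}
+\alpha_3\frac{\dot H^2}{H^2}\, .
\ee
Equation (\ref{k2t}) becomes
$\alpha_1+2\alpha_3\dot H/H^2=3\alpha_2-3\alpha_2\dot H/H^2$. The cutoff is
covariant exactly when $\alpha_1=3\alpha_2$ and $\alpha_3=-3\alpha_2/2$, and
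then
\be
S_D=\frac{3}{\kappa^2}\int d^4\xi\sqrt{-g}
\left(\alpha_0H^2-\frac{\alpha_2}{2}\frac{\dot H^2}{H^2}\right)\, ,
\ee
with $H$ given by (\ref{hat}) or (\ref{RG}). The model of Ref.~\cite{ChenJing}
has $\alpha_3=0$ and $\alpha_2\neq0$, so it is not covariant. Neither is any of
the recent extensions $L^{-2}=\sum_{j=0}^k\gamma_j\,d^jH^2/dx^j$ with $k\geq1$
and $\gamma_k\neq0$ \cite{Granda}. For these, the coefficient of
$d^{k-1}/dx^{k-1}$ in $D$ contains a term proportional to
$k\gamma_ka^3(n^{-3})'$, whereas $D^\dagger$ contains no derivative of $n$.

Next we consider cutoffs made of the horizons. By (\ref{main}), a cutoff
$L(L_p,L_f,t_s)$ is covariant if and only if it is a function of
$L_s\equiv L_p+L_f$ and $t_s$. Since $L_s=\eta_sa$, the pressure is
\be
p=-\rho-\frac{L_s}{3}\frac{\partial\rho}{\partial L_s}\, .
\ee
With the normalization $\phi^i=\xi^i/\eta_s$ we have $\hat a=L_s$, and for a
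given $t_s$ the action is that of a perfect fluid,
$S_D=-\int d^4\xi\sqrt{-g}\,\rho(\hat a,t_s)$. Thus \emph{the covariant cutoffs
made of the horizons and the lifetime are exactly those which describe perfect
fluids}. For instance, $p=w\rho$ corresponds to $L\propto L_s^{3(1+w)/2}$.
Cutoffs depending on $L_s$ and $t_s$ were used in Refs.~\cite{ENOW,NO06} to cross
the phantom divide, and they belong to this class.

On the other hand, no nonconstant density $\rho(L_f)$ or $\rho(L_p)$ is
covariant. This proves the statement of Ref.~\cite{NO17}, now with arbitrary
extra fields. It covers Li's model, its Tsallis and Barrow versions, and the
model of Ref.~\cite{NO17} which unifies inflation and dark energy by a function
of $L_f$. A further dependence on $H$ and its derivatives does not help. The
agegraphic cutoffs $L=t$ and $L=\eta$ \cite{Cai,WeiCai} violate (\ref{c1}), and
are excluded as well.

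\section{Covariant Extensions of the Horizon Cutoff \label{Sec6}}

In this section $\rho=\rho(L)$ with $\rho_L\equiv d\rho/dL\neq0$, where $L$ is
one of the horizons. We write $L'=L+\epsilon n$, with $\epsilon=1$ for $L_p$ and
$\epsilon=-1$ for $L_f$.

Let us first ask whether an action can reproduce the model approximately.
Suppose that a theory (\ref{S}) has smooth families of solutions whose comoving
energy $E_D$ satisfies
\be
\label{approx}
\left\|\delta_fE_D-\delta_fE\right\|\leq\theta\left\|\delta_fE\right\|
\ee
on every finite-dimensional subspace of $V$, in the norm of $L^2(I)$. The
inequality extends to complex $f$. In the present case $D=0$ and
$K_0(x)\equiv K(x,x)=\epsilon a^3\rho_L\neq0$. The function
$f=(i\omega)^{-2}\partial_x(\partial_x-1)(\varphi\,\e^{i\omega x})$ satisfies
(\ref{V}), and
\be
f=\varphi\,\e^{i\omega x}+O(\omega^{-1})\, ,\qquad
\delta_fE=\frac{K_0\varphi}{i\omega}\,\e^{i\omega x}+O(\omega^{-2})\, .
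\ee
If $B_D$ is the form (\ref{B}) for $E_D$, it follows that
\be
\omega\left|B(f,\bar f)\right|=2\int_I|K_0||\varphi|^2dx+O(\omega^{-1})\, ,\qquad
\omega\left|(B_D-B)(f,\bar f)\right|
\leq2\theta\,\|\varphi\|\,\|K_0\varphi\|+O(\omega^{-1})\, .
\ee
If $\theta<1$, let $\varphi$ range over an $M$-dimensional complex space of
functions supported in an interval so short that
$\theta\max|K_0|<\min|K_0|$ there. For large $\omega$ we get
$B_D(f,\bar f)\neq0$ for all $\varphi\neq0$. The rank of $B_D$ is then at least
$M$, which contradicts (\ref{rank}) when $M>2r$. Hence $\theta\geq1$. In the
worst case over variations of the history, \emph{no theory (\ref{S}) reproduces
the holographic response better than a theory with no response at all}.

A second possibility is to let the dark energy interact with another dark
component, of density $\rho_c$,
\be
\label{Q}
\dot\rho_c+3H\rho_c=Q(L,\rho_c,H)\, .
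\ee
Here $Q$ is any smooth function of $L>0$, $H>0$ and real $\rho_c$, and a pressure
of the second component may be absorbed in it. We ask that $S_D$ reproduce the
total density $\rho_D=\rho+\rho_c$, for all histories and all initial values of
$\rho_c$. The conservation law gives the total pressure,
\be
\label{pD}
p_D=-\rho-\frac{L\rho_L}{3}-\frac n3\left(Q+\epsilon\rho_L\right)\, ,
\ee
which we regard as a function of $(L,\rho_D,n)$. Now $E=a^3\rho_D$ obeys
$E'=-3a^3p_D$. We linearize this equation and $L'=L+\epsilon n$, keeping
$\rho_c(x_0)$ fixed. The solution has the form (\ref{response}) with $D=0$ and
\be
K(x,y)=-3\Gamma(x)\left[\frac{\e^{3y}\partial_np_D(y)}{\Gamma(y)}
+\epsilon\,\e^{-y}\int_y^x\frac{\e^{4z}\partial_Lp_D(z)}{\Gamma(z)}\,dz\right]\, ,
\qquad
\Gamma(x)=\exp\left(-3\int_{x_0}^x\frac{\partial p_D}{\partial\rho_D}\,dz\right)\, .
\ee
Since $\Sigma(x,x)=-6a^3\partial_np_D$, the relations (\ref{recip}) first require
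$\partial_np_D=0$. Then
\begin{align}
\Sigma(x,y)&=-3\epsilon\left[\Gamma(x)\e^{-y}-\Gamma(y)\e^{-x}\right]
\int_y^x\frac{\e^{4z}\partial_Lp_D}{\Gamma}\,dz\nonumber\\
&=-3\epsilon a^3\,\partial_Lp_D
\left(1-3\frac{\partial p_D}{\partial\rho_D}\right)(x-y)^2
+O\left((x-y)^3\right)\, ,
\end{align}
and the coefficient of $(x-y)^2$ must vanish too. On the open set where
$\partial_Lp_D\neq0$ we thus have $\partial p_D/\partial\rho_D=1/3$, and the
mixed derivative is zero. It follows that $(\partial_Lp_D)^2$, and by continuity
$\partial_Lp_D$, is independent of $\rho_D$ everywhere. So
$p_D=p_1(\rho_D)+p_2(L)$, where either $p_2$ is constant or
$dp_1/d\rho_D\equiv1/3$. After absorbing constants, we are left with
\be
\label{two}
p_D=p_1(\rho_D)\qquad\mbox{or}\qquad p_D=\frac{\rho_D}{3}+p_2(L)\, .
\ee

Both cases have an action. In the first, the horizon drops out and the dark
sector is a single barotropic fluid, described by (\ref{family}). In the second,
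choose $U(L)$ with $4U+LU_L=-3p_2$ and take
\be
\label{LM}
S_D=\int d^4\xi\sqrt{-g}\left[-U(\Phi)
+\mu\left(\dot\Phi-\hat H\Phi-\epsilon\right)\right]\, .
\ee
The constraint is solved by $\Phi=L$. The equation for $\Phi$ is
$\mu'=-4\mu-nU_L$, and the density is $\rho_D=U+\epsilon\mu$. Therefore
$\rho_D'=-4\rho_D+4U+LU_L$, which is the second case of (\ref{two}). For
$U\propto L^{-2}$ these are the background equations of Refs.~\cite{LiMiao,Lin}.

Hence \emph{an interacting model (\ref{Q}) is covariant if and only if its total
pressure has one of the forms (\ref{two})}. Up to the choice of $U$, the Li-Miao
system is the only one among them in which the horizon affects the expansion.
Its dark radiation is thus forced by covariance. The usual couplings
$Q=Hq(\rho,\rho_c)$, such as that of Ref.~\cite{WGA}, give
$\partial_np_D=-\epsilon\rho_L/3\neq0$ and are never covariant.

Finally, one may give up the finiteness of the number of fields. It is well known
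that dissipative equations acquire an action when multipliers \cite{Bateman} or a
continuum of modes \cite{Lamb,CL} are added, and we combine the two ideas. The
construction works for every cutoff (\ref{cutoff}). Let $Y(\xi,z)$ and
$Z(\xi,z)$ be scalars labeled by $z\geq0$, with values $Y_0$ and $Z_0$ at $z=0$.
With $\mathcal C$ from (\ref{C}), consider
\be
\label{bulk}
S_D=\int d^4\xi\,\frac{\sqrt{-g}}{\hat a^3}\left[
\int_0^\infty dz\,Y\left(\dot Z+\hat H\partial_zZ\right)
+\lambda\left(Y_0-\hat E\right)+\nu\left(\hat HZ_0-1\right)+\mathcal C\right]\, .
\ee
On homogeneous fields the Lagrangian density is
\be
\mathcal L=\int_0^\infty dz\,Y\left(\partial_x+\partial_z\right)Z
+\lambda n\left(Y_0-\hat E\right)+\nu\left(Z_0-n\right)+n\,\mathcal C\, .
\ee
Variation of $Y$ and $Z$ gives
$(\partial_x+\partial_z)Z=(\partial_x+\partial_z)Y=0$ for $z>0$, together with
the boundary equations $\lambda=0$ and $\nu=Y_0$. Continue $E(x)$ and $n(x)$
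smoothly to the left of $I$ so that they vanish far from it. Then all the
equations are solved by
\be
Y=E(x-z)\, ,\quad Z=n(x-z)\, ,\quad\nu=E(x)\, ,\quad\lambda=\mu_j=0\, ,\quad
(\chi,T,\tau_1,\tau_2)=(\eta,t,\eta_s,t_s)\, .
\ee
Variation of $n$ gives $a^3\rho_D=\nu=E$. The equations for $\phi^i$ and the
pressure follow as in Section~\ref{Sec4}. Thus \emph{with a continuum of fields,
every cutoff, including the event horizon, has an exact generally covariant
action}. The action (\ref{bulk}) is linear in $Y$ and has no positivity
property, so we do not propose it as a realistic model. It shows that the
assumption $N<\infty$ in the classification cannot be dropped.

\section{Discussion \label{Sec7}}

We have found all generalized holographic cutoffs which follow from a local
covariant action with finitely many fields, and have given an action for each of
them. The answer consists of the form (\ref{main}) and the identities
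(\ref{Helm}), which can be checked by differentiation. The correspondences of
Ref.~\cite{NO17} acquire converses. Covariant cutoffs made of the horizons are
perfect fluids, and those made of $H$, $\dot H$ and $\ddot H$ are
$F(R,\mathcal G)$ gravities wherever $\dot H\neq0$.

The event horizon, agegraphic, Ricci and Granda-Oliveros cutoffs all fail for
the same reason. The antisymmetric part of their response to the expansion
history has infinite rank, while a finite number of homogeneous fields can
supply only a finite rank. In this respect they behave like open systems. This
does not rule them out as effective descriptions, as (\ref{bulk}) illustrates,
but it restricts the theories which could underlie them.

The classification concerns flat expanding backgrounds, homogeneous dark fields
which depend smoothly on the history, and ordinary matter coupled only to the
metric. Theories in which the matter Lagrangian itself enters the gravitational
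action are outside its scope. The bound $\theta\geq1$ uses rapid variations of
the history, and does not exclude a good approximation for slow ones.

We have made no claim about stability. The action of a covariant cutoff is not
unique, since terms quadratic in the shear of $u^\mu$ or in the Weyl tensor do
not affect the background. It remains to be seen for which of the cutoffs
(\ref{main}) this freedom suffices to make the perturbations free of ghosts and
gradient instabilities.

\end{document}
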